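\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\tikzset{
  vertex/.style={circle,draw,fill=white,minimum size=7mm,
                 inner sep=0pt,font=\small}
}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\NP}{\mathsf{NP}}

\title{The Complexity of Acyclic Orientations with Arc-Disjoint In- and Out-Branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is good if it has an acyclic orientation containing an
out-branching and an in-branching with no common arc. A 2T-graph is an
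edge-disjoint union of two spanning trees. Bang-Jensen, Bessy, Huang and
Kriesell [J. Graph Theory 96 (2021), 594--618] conjectured that good
2T-graphs can be recognized in polynomial time, and asked for the
complexity of recognizing good graphs in general.

We prove the conjecture and characterize the good 2T-graphs by a counting
condition. We then show that the general problem is NP-complete, even for
simple 3-vertex-connected graphs of maximum degree five. Both numbers are
best possible unless $\mathsf P=\NP$: the problem is polynomial for
maximum degree four, and every 4-vertex-connected graph is good. The same
reduction shows that it is NP-complete to decide whether a graph has a
rooted 2-vertex-connected orientation.
\end{abstract}

\section{Introduction}

Spanning trees of a single kind can be packed efficiently. For undirected
trees the obstructions were determined by Nash-Williams and
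Tutte~\cite{NashWilliams,Tutte}, and for out-branchings by
Edmonds~\cite{Edmonds}. Mixed packings behave differently. Thomassen
showed that it is NP-complete to decide whether a digraph has an
out-branching and an in-branching with no common arc; see~\cite{BJ}.
Recently, Ai, Gutin, Lei and Shi~\cite{AGLS} proved NP-completeness of two
mixed packing problems involving antistrong connectivity.

For acyclic digraphs, on the other hand, Bang-Jensen, Thomass\'e and
Yeo~\cite{BTY} gave a polynomial algorithm that finds an arc-disjoint
out-branching and in-branching whenever they exist. This paper concerns the
corresponding orientation problem, in which the input is undirected and
the acyclic digraph has to be chosen.

An \emph{out-branching} with root $s$ is an oriented spanning tree in which
every vertex other than $s$ has in-degree one. An \emph{in-branching} is
defined in the same way with out-degrees. An ordering of the vertices of a
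graph $G$ gives an acyclic orientation, in which each edge is directed
towards its later end, and every acyclic orientation arises in this way.
The ordering is \emph{good} if this orientation contains an out-branching
and an in-branching that are arc-disjoint. A graph is \emph{good} if it has
a good ordering. A \emph{2T-graph} is a graph whose edge set can be
partitioned into two spanning trees. Thus a graph is good if and only if it
has a good spanning 2T-subgraph.

Bang-Jensen, Bessy, Huang and Kriesell~\cite{BBHK} proved that every
\emph{generic circuit}, that is, every 2T-graph containing no smaller
2T-graph on at least two vertices, is good. They also treated 2T-graphs
made of disjoint generic circuits that are joined by a matching or in the
pattern of a tree. Bang-Jensen and Kriesell~\cite{BK} found a sufficient
condition for 2T-graphs with all degrees three or four, and deduced that
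4-regular 4-vertex-connected graphs are good. The following two questions,
from~\cite[Conjecture~7.2 and Problem~7.3]{BBHK}, were left open.

\begin{conjecture}[Good 2T-graphs]\label{conj:2T}
Whether a 2T-graph has a good ordering can be decided in polynomial time.
\end{conjecture}

\begin{problem}[Good graphs]\label{prob:general}
Determine the complexity of deciding whether an arbitrary graph has a good
ordering.
\end{problem}

We settle both.

\begin{theorem}\label{thm:main-2T}
There is a polynomial algorithm that, given a 2T-graph, finds a good
ordering or determines that none exists. The same holds when the first and
last vertices of the ordering are prescribed.
\end{theorem}

\begin{theorem}\label{thm:main-NPC}
Recognizing good graphs is NP-complete, even for simple 3-vertex-connected
graphs of maximum degree at most five.
\end{theorem}

The next result shows that the degree and the connectivity in
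Theorem~\ref{thm:main-NPC} are the exact thresholds. Its second part
removes the regularity assumption from the theorem of~\cite{BK}.

\begin{theorem}\label{thm:sharp}
Good graphs of maximum degree at most four can be recognized in polynomial
time. Every 4-vertex-connected graph has a good ordering with any two
distinct vertices prescribed as first and last.
\end{theorem}

Our reduction also has a consequence for vertex-connected orientations. A
digraph is \emph{rooted $k$-vertex-connected} from $r$ if it has $k$
internally disjoint directed $(r,v)$-paths for every vertex $v\ne r$.
Without a root, the graphs having a 2-vertex-connected orientation can be
recognized in polynomial time by a theorem of Thomassen~\cite{Thomassen}.
That problem becomes NP-hard for $k\ge3$~\cite{DdG} and for mixed
graphs~\cite{HS}. Pint\'er and Varga~\cite{PV} record that the rooted
problem is NP-hard for $k\ge3$ as well. We know of no earlier answer for
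$k=2$, where the rooted and unrooted problems turn out to differ.

\begin{theorem}\label{thm:rooted}
Given a simple graph $G$ and a vertex $r$, deciding whether $G$ has an
orientation that is rooted 2-vertex-connected from $r$ is NP-complete.
\end{theorem}

All our proofs begin by directing each branching edge towards the vertex
that needs it. By the directed $s$--$t$ numbering theorem of Cheriyan and
Reif~\cite{CR}, this replaces the unknown ordering by a cut condition. For
Conjecture~\ref{conj:2T}, we show that in a 2T-graph the cut condition can
be tested separately at each vertex. It then becomes a matching problem in
a bipartite graph with two clones of every vertex.

For Problem~\ref{prob:general}, our reduction resembles those of Ai et
al.~\cite{AGLS}. They use a four-vertex switch and a core, each of which
carries both spanning structures internally. They attach terminals to the
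core by spokes, and use small cuts to force the allocation of the remaining
arcs. We borrow the idea of a switch, and also use a core and spokes. The main
ingredients are a gadget made of two switches, which passes one truth value
to two clauses, and a cycle that raises the connectivity without changing
the answer. The gadget plays the role of an \textsc{and} vertex in the
constraint logic of Hearn and Demaine~\cite{HD}.

Section~\ref{sec:prelim} establishes the cut condition.
Section~\ref{sec:2T} contains the proof of Theorem~\ref{thm:main-2T} and a
characterization of good 2T-graphs. The reduction and the proofs of
Theorems~\ref{thm:main-NPC}--\ref{thm:rooted} are in
Section~\ref{sec:general}, and Section~\ref{sec:remarks} closes with two
questions.

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and have no loops. Parallel edges are
allowed unless the graph is called simple. Input graphs have at least two
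vertices. For a vertex set $X$ of a graph, $i(X)$ is the number of edges
with both ends in $X$. For a vertex set $X$ of a digraph $D$, we let
$N_D^-(X)$ be the set of vertices outside $X$ that send an arc to $X$. Its
members are the \emph{in-neighbours} of $X$. The in-degree of a vertex $v$
is $d_D^-(v)$.

An \emph{$(s,t)$-ordering} is a vertex ordering with first vertex $s$ and
last vertex $t$. If it is good, then the out-branching has root $s$ and the
in-branching has root $t$. In an acyclic digraph, any choice of one
entering arc at each vertex other than $s$ is an out-branching, and
similarly for in-branchings. Hence an $(s,t)$-ordering is good if and only
if there are pairwise distinct edges
\[
   e^-(v)\quad(v\ne s)\qquad\text{and}\qquad e^+(v)\quad(v\ne t)
\]
such that $e^-(v)$ joins $v$ to an earlier vertex and $e^+(v)$ joins $v$ to
a later vertex. We call such a family a \emph{selection}, and say that $v$
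\emph{selects} $e^-(v)$ and $e^+(v)$.

The following lemma is a form of the directed $s$--$t$ numbering theorem of
Cheriyan and Reif~\cite{CR}, which is closely related to Whitty's theorem
on independent branchings~\cite{Whitty}. We include a proof of the form
that we need.

\begin{lemma}\label{lem:numbering}
Let $s,t$ be distinct vertices of a digraph $D$, and suppose that
$|N_D^-(X)|\ge2$ for every nonempty $X\subseteq V(D)\setminus\{s,t\}$. Then
one can find in polynomial time an $(s,t)$-ordering in which every vertex
other than $s,t$ has both an earlier and a later in-neighbour.
\end{lemma}

\begin{proof}
We place the vertices one at a time, starting with $s$ and keeping $t$
until the end. Let $S$ be the set of vertices already placed. We maintain
the property that $t$ reaches every vertex of $D-S$ within $D-S$. This
holds for $S=\{s\}$, since the set of vertices not reached has no
in-neighbour other than $s$ and is therefore empty.

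Suppose that $Y=V(D)\setminus(S\cup\{t\})$ is nonempty. Call a vertex of
$Y$ a \emph{candidate} if it has an in-neighbour in $S$. There is a
candidate because $|N_D^-(Y)|\ge2$. For a candidate $v$, let $X_v$ be the
set of vertices of $D-S-v$ that $t$ does not reach in $D-S-v$. Choose $v$
with $|X_v|$ minimum.

Assume that $X_v\ne\emptyset$. The set $N_D^-(X_v)$ has at least two
elements and lies in $S\cup\{v\}$, so $X_v$ contains a candidate $w$. In
$D-S$, every vertex outside $X_v$ is reached from $t$ by a path avoiding
$X_v$. This includes $v$, because all other vertices of a $(t,v)$-path in
$D-S$ are reached in $D-S-v$. Hence $X_w\subseteq X_v\setminus\{w\}$,
contrary to the choice of $v$.

Thus $X_v=\emptyset$, and placing $v$ next maintains the property. The
vertex $v$ has an earlier in-neighbour because it is a candidate. Its
predecessor on a $(t,v)$-path in $D-S$ will be a later in-neighbour. Each
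step needs only one reachability computation for each candidate.
\end{proof}

Let $s,t$ be distinct vertices of a graph $G$. An orientation $D$ of $G$ is
\emph{$(s,t)$-admissible} if $d_D^-(s)\ge1$, $d_D^-(t)\ge1$ and
\begin{equation}\label{eq:cut}
   |N_D^-(X)|\ge2
   \qquad\text{for every nonempty }X\subseteq V(G)\setminus\{s,t\}.
\end{equation}
This orientation records which end selects each edge. It is not the acyclic
orientation that contains the branchings.

\begin{lemma}\label{lem:admissible}
A graph has a good $(s,t)$-ordering if and only if it has an
$(s,t)$-admissible orientation. Given such an orientation, the ordering and
a selection can be found in polynomial time.
\end{lemma}

\begin{proof}
Given a good $(s,t)$-ordering and a selection, direct each selected edge
towards the vertex that selects it, and direct the other edges arbitrarily.
Then $e^+(s)$ enters $s$ and $e^-(t)$ enters $t$. Let $X$ be a nonempty set
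avoiding $s,t$, with first vertex $x$ and last vertex $y$. The tail of
$e^-(x)$ precedes all of $X$, and the tail of $e^+(y)$ follows all of $X$.
This gives \eqref{eq:cut}.

Conversely, apply Lemma~\ref{lem:numbering} to an admissible orientation.
Let each $v\ne s,t$ select one arc entering it from an earlier vertex and
one entering it from a later vertex. Let $s$ and $t$ each select any
entering arc. No edge is selected twice, since every edge has only one
head.
\end{proof}

\section{Packing the two branchings in a 2T-graph}\label{sec:2T}

Throughout this section, $G=(V,E)$ is a 2T-graph. Then $|E|=2|V|-2$, and
$i(X)\le2|X|-2$ for every nonempty $X\subseteq V$. Call $X$ \emph{tight} if
equality holds. An \emph{atom at $v$} is an inclusion-minimal set among the
tight sets that contain $v$ and have at least two vertices. For an atom $A$
at $v$, let $E(v,A)$ be the set of edges joining $v$ to $A\setminus\{v\}$.

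We find the atoms by an orientation argument that is standard in
combinatorial rigidity; see, for example,~\cite{BergJordan}.

\begin{lemma}\label{lem:atoms}
Let $v\in V$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item There is at least one atom at $v$, and all atoms at $v$ can be found
in polynomial time.
\item The sets $E(v,A)$, where $A$ ranges over the atoms at $v$, are
pairwise disjoint, and each has at least two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $E$ into two spanning trees, which takes polynomial time by
matroid partition~\cite{EdmondsPartition}. Direct both trees away from $v$,
and call the result $D_v$. In $D_v$, the vertex $v$ has in-degree zero and
all other vertices have in-degree two. A set containing $v$ is therefore
tight if and only if no arc of $D_v$ enters it. It follows that the atoms
at $v$ are exactly the sets $C\cup\{v\}$, where $C$ is a strong component
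of $D_v-v$ that no arc of $D_v-v$ enters. This proves (i) and the
disjointness in (ii). Finally, for $A=C\cup\{v\}$ we have
$|E(v,A)|=i(A)-i(C)\ge2|C|-(2|C|-2)=2$.
\end{proof}

The next lemma turns \eqref{eq:cut} into a condition on the arcs entering
each single vertex.

\begin{lemma}\label{lem:local}
An orientation $D$ of $G$ is $(s,t)$-admissible if and only if
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $s$ and $t$ have in-degree one, and all other vertices have in-degree
two; and
\item for every vertex $v$ and every atom $A$ at $v$, some edge of $E(v,A)$
is directed towards $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be admissible. Its in-degrees are at least those listed in (i), and
they sum to $2|V|-2$. Hence (i) holds. Suppose that (ii) fails for $v$ and
$A$, and put $X=A\setminus\{v\}$. All $2|X|$ edges inside $A$ then have
their heads in $X$. By (i), the set $X$ avoids $s,t$, and no further arc
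has its head in $X$. Thus $N_D^-(X)\subseteq\{v\}$, contradicting
\eqref{eq:cut}.

Now assume (i) and (ii), and suppose that a set $X$ violates
\eqref{eq:cut}. Choose $v\notin X$ with $N_D^-(X)\subseteq\{v\}$, and put
$Y=X\cup\{v\}$. The $2|X|=2|Y|-2$ arcs with heads in $X$ all lie inside
$Y$. So $Y$ is tight and spans no other arc. But $Y$ contains an atom at
$v$, and (ii) gives an arc inside $Y$ with head $v$, a contradiction.
\end{proof}

By Lemmas~\ref{lem:admissible}--\ref{lem:local}, a good 2T-graph has at
most two atoms at each vertex. When $G$ has this property, we define a
bipartite graph $\cB$. One side is $E$, and the other consists of two
\emph{clones} $v',v''$ of every $v\in V$.
\begin{itemize}
\item If there are two atoms $A_1,A_2$ at $v$, join $v'$ to the members of
$E(v,A_1)$ and $v''$ to the members of $E(v,A_2)$.
\item If there is only one atom $A$ at $v$, join $v'$ to the members of
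$E(v,A)$ and $v''$ to all edges incident with $v$. In this case we call
$v''$ \emph{free}.
\end{itemize}
All other clones are \emph{bound}.

\begin{lemma}\label{lem:matching}
Suppose that there are at most two atoms at each vertex. Then $G$ has an
$(s,t)$-admissible orientation if and only if $s''$ and $t''$ are free and
$\cB-\{s'',t''\}$ has a perfect matching.
\end{lemma}

\begin{proof}
Given such a matching, direct each edge towards the vertex whose clone is
matched to it. Condition (i) of Lemma~\ref{lem:local} is immediate, and
condition (ii) holds because every bound clone is matched.

Conversely, take an orientation satisfying these two conditions. Only one
arc enters $s$, so there is only one atom at $s$, and this arc can be
matched to $s'$. The same applies to $t$. Every other vertex $v$ has two
entering arcs. If there are two atoms at $v$, then one of these arcs lies
in each atom, and we match them to the corresponding clones. If there is
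one atom, we match an entering arc in that atom to $v'$ and the other
entering arc to $v''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2T}]
Compute all atoms by Lemma~\ref{lem:atoms}. If some vertex has three or
more atoms, then $G$ is not good. Otherwise construct $\cB$ and test the
condition of Lemma~\ref{lem:matching}, either for the prescribed pair $s,t$
or for all pairs. By Lemma~\ref{lem:admissible}, the test succeeds exactly
when a good $(s,t)$-ordering exists. In that case the matching gives an
admissible orientation, from which Lemma~\ref{lem:admissible} produces the
ordering and the two branchings.
\end{proof}

The matching formulation also identifies all obstructions. For a subgraph
$H$ of $G$, let $\mu(H)$ be the number of pairs $(v,A)$ such that
$v\in V(H)$, the set $A$ is an atom of $G$ at $v$, and $H$ contains no edge
of $E(v,A)$.

\begin{theorem}\label{thm:characterization}
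A 2T-graph $G$ is good if and only if
\begin{equation}\label{eq:count}
   |E(H)|+\mu(H)\le2|V(H)|
   \qquad\text{for every subgraph $H$ of $G$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be good, and take an admissible orientation. By
Lemma~\ref{lem:local}(i), at most $2|V(H)|$ arcs have their heads in
$V(H)$. These include the edges of $H$. By Lemma~\ref{lem:local}(ii), they
also include one arc outside $H$ for every pair counted by $\mu(H)$, and
these arcs are distinct by Lemma~\ref{lem:atoms}(ii). This proves
\eqref{eq:count}.

Conversely, assume \eqref{eq:count}. Taking $H$ to be a single vertex shows
that there are at most two atoms at each vertex, so $\cB$ is defined. Let
$F\subseteq E$, and let $H$ consist of the edges in $F$ and their ends. In
$\cB$, the set $F$ has exactly $2|V(H)|-\mu(H)\ge|F|$ neighbours. By Hall's
theorem, some matching covers $E$.

By Lemma~\ref{lem:atoms}(ii), every bound clone has at least two neighbours
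in $\cB$. Every member of $E$ is adjacent to at most two bound clones, one
for each end. So Hall's theorem also gives a matching covering all bound
clones.

The Mendelsohn--Dulmage theorem~\cite{MD} states that if two sets on
opposite sides of a bipartite graph can each be covered by a matching, then
one matching covers both. We thus obtain a matching covering $E$ and all
bound clones. As $|E|=2|V|-2$, it misses exactly two clones. They are free,
so they are $s''$ and $t''$ for two distinct vertices $s,t$.
Lemmas~\ref{lem:matching} and~\ref{lem:admissible} now show that $G$ is
good.
\end{proof}

\section{Packing the two branchings in an arbitrary graph}
\label{sec:general}

Our reduction starts from the following problem, which Berman, Karpinski
and Scott~\cite{BKS} proved NP-complete; see also~\cite{DD}.

\begin{problem}\label{prob:SAT}
The input is a formula $\Phi$ in conjunctive normal form in which every
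clause has three distinct literals, and every variable occurs exactly twice
unnegated and exactly twice negated. Decide whether $\Phi$ is satisfiable.
\end{problem}

For $N\ge4$, let $R_N$ be the simple graph with vertices $r_1,\ldots,r_N$
whose edges are $r_1r_N$ and all $r_ir_j$ with $1\le j-i\le2$. A large
graph $R_N$ will be the core of the construction. A \emph{switch} is a copy
of $R_4=K_4$, and we use the same symbol for a switch and its vertex set.

\begin{lemma}\label{lem:core}
The ordering $r_1,\ldots,r_N$ of $R_N$ is good. In particular, every
ordering of a switch is good.
\end{lemma}

\begin{proof}
A selection is given by $e^+(r_1)=r_1r_N$, $e^-(r_2)=r_1r_2$, and
\[
   e^+(r_i)=r_ir_{i+1}\quad(2\le i\le N-1),\qquad
   e^-(r_i)=r_{i-2}r_i\quad(3\le i\le N).
\]
The second assertion follows from the symmetry of $K_4$.
\end{proof}

The \emph{literal gadget} $L$ consists of two switches
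$P=\{p^1,p^2,p^3,p^4\}$ and $Q=\{q^1,q^2,q^3,q^4\}$, two further vertices
$a,b$, and the six edges
\[
   ap^1,\quad aq^1,\quad bp^2,\quad bp^3,\quad bq^2,\quad bq^3.
\]
Each copy of $L$ will be joined to the rest of the graph by exactly four
edges: a \emph{spoke} at $a$, a \emph{clause edge} at each of $a$ and $b$,
and a \emph{variable edge} at $q^4$. See Figure~\ref{fig:gadget}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
  \node[vertex] (a) at (0,0) {$a$};
  \node[vertex] (b) at (6.2,0) {$b$};
  \node[vertex] (p1) at (1.8,1.2) {$p^1$};
  \node[vertex] (p2) at (4.3,2.1) {$p^2$};
  \node[vertex] (p3) at (3.6,0.7) {$p^3$};
  \node[vertex] (p4) at (2.5,2.6) {$p^4$};
  \node[vertex] (q1) at (1.8,-1.2) {$q^1$};
  \node[vertex] (q2) at (4.3,-2.1) {$q^2$};
  \node[vertex] (q3) at (3.6,-0.7) {$q^3$};
  \node[vertex] (q4) at (2.5,-2.6) {$q^4$};
  \foreach \x/\y in {1/2,1/3,1/4,2/3,2/4,3/4}{
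    \draw[very thick] (p\x) -- (p\y);
    \draw[very thick] (q\x) -- (q\y);
  }
  \draw (a) -- (p1);  \draw (a) -- (q1);
  \draw (b) -- (p2);  \draw (b) -- (p3);
  \draw (b) -- (q2);  \draw (b) -- (q3);
  \draw[dashed] (a) -- (-1.3,0.7) node[left,font=\small] {spoke};
  \draw[dashed] (a) -- (-1.3,-0.7) node[left,font=\small] {clause edge};
  \draw[dashed] (b) -- (7.6,0) node[right,font=\small] {clause edge};
  \draw[dashed] (q4) -- (2.5,-3.7) node[below,font=\small] {variable edge};
\end{tikzpicture}
\caption{The literal gadget $L$. The switches $P$ and $Q$ are drawn with
thick edges, and the four edges to the rest of the graph are dashed.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
Consider an orientation of a graph containing a copy of $L$ attached as
above. Suppose that each of the sets $\{a\}$, $P$, $Q$ and
$P\cup Q\cup\{b\}$ has at least two in-neighbours. If the variable edge
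leaves $L$, then both clause edges enter $L$.
\end{lemma}

\begin{proof}
The only possible in-neighbours of $P$ are $a$ and $b$. The same is true of
$Q$, since the variable edge leaves $Q$. Hence $ap^1$ and $aq^1$ are both
directed away from $a$. The two remaining edges at $a$ must then enter $a$,
and one of them is a clause edge. Finally, $P\cup Q\cup\{b\}$ has an
in-neighbour other than $a$, and only the clause edge at $b$ can supply it.
\end{proof}

Let $\Phi$ be an instance of Problem~\ref{prob:SAT} with variables
$x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$. Put $\ell=2n+m$ and
$N=3\ell+4$. We build a graph $G(\Phi)$ in four steps.
\begin{enumerate}
\item Take a copy $L_\lambda$ of $L$ for each of the $2n$ literals
$\lambda$, and give its vertices and switches the subscript $\lambda$. For
each variable $x$, add the variable edge $q^4_xq^4_{\bar x}$.
\item Add a \emph{clause vertex} $c_j$ for each clause $C_j$. If $\lambda$
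occurs in $C_j$ and $C_k$, where $j<k$, add the clause edges
$a_\lambda c_j$ and $b_\lambda c_k$.
\item Add the core $R_N$. List the $2n$ vertices $a_\lambda$, followed by
the $m$ clause vertices, as $y_1,\ldots,y_\ell$. Add the spokes
$y_ir_{3i+1}$ for $1\le i\le\ell$.
\item Add two switches $S_1,S_2$. Join two vertices of $S_1$ to $r_1$, and
two vertices of $S_2$ to $r_N$.
\end{enumerate}
The graph $G(\Phi)$ is simple and connected, and it has $O(n+m)$ vertices
and edges.

\begin{lemma}\label{lem:reduction}
The graph $G(\Phi)$ is good if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $G(\Phi)$ be good. By Lemma~\ref{lem:admissible}, it has an
$(s,t)$-admissible orientation for some $s,t$. Each of $S_1,S_2$ has only
one neighbour outside itself, so by \eqref{eq:cut} each contains one of
$s,t$. Consequently, \eqref{eq:cut} applies to every clause vertex and to
every nonempty subset of a literal gadget.

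Declare a literal $\lambda$ true if its variable edge enters $L_\lambda$.
This makes exactly one of $x,\bar x$ true for each variable $x$. A clause
vertex $c_j$ has at least two entering arcs and is incident with only one
spoke. So some clause edge is directed from a gadget $L_\lambda$ to $c_j$.
By Lemma~\ref{lem:gadget}, the literal $\lambda$ of $C_j$ is true. Thus
$\Phi$ is satisfied.

For the other direction, fix a satisfying assignment. For each variable
$x_i$, let $\lambda$ be its true literal and $\kappa$ its false literal,
and let $\sigma_i$ be the sequence
\begin{align*}
 &a_\lambda,\quad p^1_\lambda,p^4_\lambda,p^3_\lambda,p^2_\lambda,\quad
  b_\lambda,\quad q^2_\lambda,q^1_\lambda,q^3_\lambda,q^4_\lambda,\\
 &a_\kappa,\quad p^1_\kappa,p^4_\kappa,p^3_\kappa,p^2_\kappa,\quad
  q^1_\kappa,q^4_\kappa,q^3_\kappa,q^2_\kappa,\quad b_\kappa.
\end{align*}
Order the vertices of $G(\Phi)$ as
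\begin{equation}\label{eq:order}
   S_1,\quad r_1,\ldots,r_{6n+1},\quad \sigma_1,\ldots,\sigma_n,\quad
   c_1,\ldots,c_m,\quad r_{6n+2},\ldots,r_N,\quad S_2,
\end{equation}
where the last vertex of $S_1$ is adjacent to $r_1$ and the first vertex of
$S_2$ is adjacent to $r_N$. In this ordering the spoke of every literal
gadget leads to an earlier core vertex, and the spoke of every clause
vertex leads to a later one.

Inside the core and inside each switch, use the selection given by
Lemma~\ref{lem:core}. In each of these subgraphs it remains only to choose
$e^-$ for the first vertex and $e^+$ for the last vertex. The last vertex
of $S_1$ selects its edge to $r_1$, and $r_1$ selects its other edge to
$S_1$. Likewise, the first vertex of $S_2$ selects its edge to $r_N$, and
$r_N$ selects its other edge to $S_2$.

Within $\sigma_i$ we make the following choices. For a switch, the two
entries refer to its first and its last vertex, respectively.
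\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
   & e^- & e^+\\ \hline
 a_\lambda & \text{spoke} & a_\lambda q^1_\lambda\\
 P_\lambda & a_\lambda p^1_\lambda & p^2_\lambda b_\lambda\\
 b_\lambda & p^3_\lambda b_\lambda & b_\lambda q^3_\lambda\\
 Q_\lambda & b_\lambda q^2_\lambda & q^4_\lambda q^4_\kappa
\end{array}
\qquad\qquad
\begin{array}{c|cc}
   & e^- & e^+\\ \hline
 a_\kappa & \text{spoke} & \text{clause edge}\\
 P_\kappa & a_\kappa p^1_\kappa & p^2_\kappa b_\kappa\\
 Q_\kappa & a_\kappa q^1_\kappa & q^2_\kappa b_\kappa\\
 b_\kappa & p^3_\kappa b_\kappa & \text{clause edge}
\end{array}
\]
No clause edge of a true literal has been used so far. Each clause vertex
$c_j$ selects such an edge as $e^-(c_j)$, and its spoke as $e^+(c_j)$. All
selected edges are distinct, and each leads in the required direction in
\eqref{eq:order}. Hence this ordering is good.
\end{proof}

The graph $G(\Phi)$ has cut vertices, which we remove by the following
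operation. Let $W=\{w_1,\ldots,w_h\}$ be a set of $h\ge3$ vertices of a
graph $G$. Obtain $G^W$ from $G$ by adding a cycle $z_1z_2\cdots z_hz_1$ on
a set $Z$ of new vertices, together with the edges $w_iz_i$ for
$1\le i\le h$.

\begin{lemma}\label{lem:cycle}
The graph $G^W$ is good if and only if $G$ is good.
\end{lemma}

\begin{proof}
Let $G$ be good, and let $D$ be an $(s,t)$-admissible orientation of $G$.
Extend $D$ by the arcs $z_{i-1}z_i$ and $w_iz_i$, with indices modulo $h$.
Let $X$ be a nonempty set avoiding $s,t$. If $X$ meets $V(G)$, then the
in-neighbours of $X\cap V(G)$ in $D$ are in-neighbours of $X$. If
$X\subseteq Z$ and $|X|\ge2$, then $X$ has at least two in-neighbours in
$W$. If $X=\{z_i\}$, then its in-neighbours are $w_i$ and $z_{i-1}$. The
extension is therefore admissible, and $G^W$ is good.

Conversely, take a good $(s,t)$-ordering of $G^W$ and a selection. Put
$j=|Z\cap\{s,t\}|$. Exactly $2h$ edges are incident with $Z$, and the
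vertices of $Z$ select $2h-j$ of them. So the vertices of $G$ select at
most $j$ of them.

Let $s_0$ and $t_0$ be the first and last vertices of $G$ in the ordering.
If $s\in Z$, then $e^-(s_0)$ is incident with $Z$. If $t\in Z$, then
$e^+(t_0)$ is incident with $Z$. This already accounts for $j$ edges.
Hence the edges $e^-(v)$ for $v\in V(G)\setminus\{s_0\}$ and $e^+(v)$ for
$v\in V(G)\setminus\{t_0\}$ all belong to $G$. They form a selection for
the induced ordering of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-NPC}]
An ordering together with a selection is a certificate, so the problem is
in $\NP$. Given $\Phi$, let $G=G(\Phi)$, and let $W$ be the set of vertices
of degree at most four in $G$. The simple graph $G^W$ can be built in
polynomial time. By Lemmas~\ref{lem:reduction} and~\ref{lem:cycle}, it is
good if and only if $\Phi$ is satisfiable.

We check the degrees first. Every vertex of $G$ has degree three, four or
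five. The vertices of degree five are the vertices $b_\lambda$ and the core
vertices $r_{3i+1}$ with $0\le i\le\ell+1$. These receive no new edge in
$G^W$, and the vertices of $Z$ have degree three. Thus $G^W$ has maximum
degree five.

Each vertex of degree five in $G$ has four neighbours in $W$. For
$b_\lambda$, take its neighbours in $P_\lambda\cup Q_\lambda$. For
$r_{3i+1}$ with $1\le i\le\ell$, take its neighbours in the core. For
$r_1$, take $r_2$, $r_3$ and its two neighbours in $S_1$; the case of $r_N$
is symmetric.

Now let $U$ be a set of at most two vertices of $G^W$. If $U\subseteq Z$,
then $G^W-U$ is connected, because $G$ is connected and every vertex of $Z$
has a neighbour in $G$. Otherwise $|U\cap Z|\le1$, and $Z\setminus U$ lies
in a single component $K$ of $G^W-U$. Call $w_i$ \emph{exposed} if
$w_i\in U$ or $z_i\in U$. At most two vertices of $W$ are exposed, and all
other vertices of $W$ lie in $K$. By the previous paragraph, every vertex
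of $V(G)\setminus(W\cup U)$ then lies in $K$ too. The only vertex that can
remain to be considered is a single $w_i\notin U$ with $z_i\in U$. It has
at least three neighbours in $G$, so one of them lies outside $U$ and hence
in $K$. Therefore $G^W-U$ is connected, and $G^W$ is 3-vertex-connected.
\end{proof}

For Theorem~\ref{thm:sharp} we need the following result
from~\cite{Thomassen}. A digraph with at least three vertices is
\emph{2-vertex-connected} if it is strongly connected and remains so after
the deletion of any one vertex.

\begin{theorem}[Thomassen]\label{thm:Thomassen}
A graph $G$ with at least three vertices has a 2-vertex-connected
orientation if and only if $G$ is 4-edge-connected and $G-v$ is
2-edge-connected for every vertex $v$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A graph $G$ of maximum degree at most four has at most $2|V(G)|$ edges. Any
spanning 2T-subgraph is thus obtained by deleting at most two edges. We
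list these subgraphs in polynomial time and apply
Theorem~\ref{thm:main-2T} to each.

A 4-vertex-connected graph satisfies the condition of
Theorem~\ref{thm:Thomassen}, so it has a 2-vertex-connected orientation
$D$. Let $s,t$ be distinct vertices. Both have positive in-degree. If a set
$X$ violated \eqref{eq:cut}, then one of $s,t$ would lie outside
$N_D^-(X)$, and it could not reach $X$ in the strongly connected digraph
$D-N_D^-(X)$. Hence $D$ is $(s,t)$-admissible, and
Lemma~\ref{lem:admissible} gives a good $(s,t)$-ordering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
An orientation can be checked by flow computations, so the problem is in
$\NP$. Obtain $G_r$ from $G(\Phi)$ by deleting $S_1\cup S_2$ and
contracting the core to a single vertex $r$. Each vertex $y_i$ is incident
with only one spoke, so $G_r$ is simple.

Suppose that $G_r$ has an orientation that is rooted 2-vertex-connected
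from $r$. Then every vertex other than $r$ has at least two in-neighbours.
So does every nonempty set that contains neither $r$ nor a neighbour of
$r$, since two internally disjoint paths from $r$ enter such a set from
different vertices. Thus Lemma~\ref{lem:gadget} applies to every literal
gadget. As before, call $\lambda$ true if its variable edge enters
$L_\lambda$. Every clause vertex is entered by a clause edge, and this edge
comes from the gadget of a true literal. Hence $\Phi$ is satisfiable.

Conversely, let $\Phi$ be satisfiable, and take the ordering
\eqref{eq:order} with its selection. For every vertex $v\ne r$ of $G_r$,
direct $e^-(v)$ and $e^+(v)$ towards $v$. Direct all other edges
arbitrarily. Starting from $v$ and repeatedly following $e^-$, we move to
earlier and earlier vertices until we reach the core. Following $e^+$, we
move to later and later vertices until we reach the core. Read backwards,
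these two routes are internally disjoint directed $(r,v)$-paths in $G_r$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main-2T} confirms Conjecture~7.2 of~\cite{BBHK}, and
Theorem~\ref{thm:main-NPC} answers Problem~7.3 of the same paper. Together
they show that the hard step is choosing the $2|V(G)|-2$ edges to be used.
Once these edges are known, a bipartite matching determines which vertex
selects each of them, and the ordering and the two branchings follow in
polynomial time.

For a graph with $n$ vertices and $2n-2+k$ edges, trying all sets of $k$
edges to delete gives an algorithm with running time $n^{k+O(1)}$. We do
not know whether the problem is fixed-parameter tractable in $k$. Our
reduction also makes no attempt to preserve planarity, and we leave open
the complexity of recognizing good planar graphs.

\end{document}
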